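# Variational Monte Carlo with whole-lattice single-layer updates of projected entangled-pair states, and mixing bounds for every state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational Monte Carlo (VMC) makes projected entangled-pair states (PEPS) affordable by avoiding double-layer contractions, but it relies on a Markov chain that may equilibrate slowly. The autoregressive row update enlarges the move from one spin to one row, and it can still be trapped. We give a rejection-free update that redraws all $N$ spins of an arbitrary PEPS using single-layer contractions only. It passes the spins through a random $k$-dimensional memory and obeys detailed balance exactly for every $k\ge1$. At equal boundary bond dimension it costs as much as $O(k)$ local sweeps. For exact contractions we prove three bounds that hold for every state, including critical and glassy ones. The spectral gap is at least $4^{-N/k}$. One update from any start reaches relative entropy at most $2/k$ per site. Consecutive equilibrium samples share at most 31% of their entropy, even at $k=1$. It follows that any PEPS of width $L$ and bond dimension $D$ can be sampled in time $D^{L}\,\mathrm{poly}(N)$, against $D^{2L}$ for the double layer. With truncated contractions, a single Metropolis test restores exact balance. All results are analytical.

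---

*Introduction.*—PEPS [1] are a standard variational ansatz for two-dimensional quantum lattice models. Their norm is a double-layer network, whose boundary is expensive to store and to compress. VMC [2,3] works with single amplitudes $\Psi(\mathbf s)$ instead. Each amplitude is a single-layer network, and the difficulty moves to drawing configurations from $P(\mathbf s)\propto|\Psi(\mathbf s)|^2$.

Most calculations use sequential Metropolis sweeps with reused environments [3,4]. Chen, Liu, Wu, Zhang and Deng [5] replaced the single flip by an autoregressive draw of one row, and this update is now part of a general PEPS library [6]. They observed faster equilibration for the transverse-field Ising model and the quantum spin glass. In the glass, however, the equilibration time still grew exponentially with size, and no mixing guarantee was given. Direct sampling [7] proposes whole configurations, but it needs double-layer environments to make the proposal accurate. The rigorous samplers known to us need extra structure: isometric tensors [8], a preparing circuit [9], a Hamiltonian gap [9,10], or random tensors [11]. Single-layer cost, global moves and a guarantee for arbitrary states have not been available together.

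In this work we obtain all three. We replace the second layer by a random sketch, and we draw the sketch conditionally on the current configuration. The sketching error then causes no bias. It only leaves a correlation between successive samples, which we bound without any assumption on the state.

Three earlier ideas enter. Recursive and tensor-train sketches preserve norms once their rank is of the order of the number of sites [12], and they have been used for approximate sampling from tensor products [13]. Changing the measurement basis one site at a time is the gate-by-gate method of Ref. [9], and basis changes also appear in thermal sampling [14] and in VMC [15]. Tilting auxiliary randomness by an unbiased estimator underlies pseudo-marginal and particle Gibbs methods [16]. Our contribution is a sketch whose tilted law can be drawn exactly in one pass, and the resulting bounds. They hold down to $k=1$, far below the rank at which a sketch preserves norms.

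*Method.*—Consider spins $1/2$ on an open square lattice with $L$ columns and $N$ sites, described by a PEPS with arbitrary complex tensors. The VMC estimators of energy and gradient are unchanged, so we discuss only sampling. We update a block of $n$ sites, labelled $j=1,\dots,n$, with the other spins fixed. Write $\Psi(\mathbf s)$, $\mathbf s\in\{0,1\}^n$, for the amplitude on the block, assumed not identically zero, and $P$ for its Born distribution. Unless stated otherwise, the block is the whole lattice, ordered along a snake through the rows.

Fix an integer $k\ge1$ and a basis $e_0,\dots,e_{k-1}$ of row vectors in $\mathbb C^k$. The $k^2$ clock-and-shift matrices act as $e_mW_{ab}=e^{2\pi i bm/k}e_{m+a}$, with indices modulo $k$. A *uniform* $U$ is $e^{i\theta}W$, where $\theta\in[0,2\pi)$ and $W\in\{W_{ab}\}$ are uniform and independent. Given one such matrix $U_j$ per site, define vectors in $\mathbb C^k$ by

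$$
v_n(\mathbf s)=\Psi(\mathbf s)\,e_0,\qquad v_{j-1}(x)=v_j(x0)+v_j(x1)\,U_j , \tag{1}
$$

where $x$ is any string of $j-1$ spins. The vector $v_j$ involves only $U_{j+1},\dots,U_n$. An update $\mathbf s\to\mathbf s'$ consists of two passes.

1. **Erase.** For $j=n,\dots,1$, put $x=\mathbf s_{<j}$ and draw a uniform $U$. Set $U_j=\pm U$ with probabilities proportional to $\|v_j(x0)\pm v_j(x1)U\|^2$. If both weights vanish, use a fair coin.
2. **Redraw.** For $j=1,\dots,n$, put $x=\mathbf s'_{<j}$. Choose $s'_j=a$ with probability proportional to $\|v_j(xa)\|^2$.

There is no rejection step. For $k=1$, the first pass trades each spin for an outcome along a random axis of the $xy$ plane, and the second measures along $z$ again. A spin that is pinned by its surroundings gives a fair sign and leaves no record. This is the intuitive reason why barrier heights do not appear below.

Only one layer is contracted. Let $A_j^a$ be the tensor of site $j$ with physical index $a$, viewed as a map between successive cuts of the network. Then

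$$
v_j(x)=\ell_j(x)R_j,\qquad \ell_j(x)=A_1^{x_1}\cdots A_j^{x_j},\qquad R_{j-1}=A_j^0R_j+A_j^1R_jU_j , \tag{2}
$$

with $R_n=e_0$. Here $\ell_j$ is the usual sliced boundary, and $R_j$ is a single-layer boundary with one extra index of size $k$. The costs of one update are as follows (Sec. S5).

| Block and contraction | Arithmetic operations |
|---|---|
| Whole lattice, exact | $O(Nk\,D^{L+3})$ |
| Whole lattice, boundary matrix product states (MPS) of bond dimension $\chi$ | $O\big(Nk\,(\chi^3D^2+\chi^2D^4)\big)$ |
| Strip of $h$ rows between two given boundary MPS, no further compression | $O\big(Lk\,(\chi^3D^{h+1}+h\chi^2D^{h+3})\big)$ |

At $k=1$ the bond dimension stays $D$, and the second line is the cost of a sequential Metropolis sweep up to a constant factor.

*Results.*—Let $K(\mathbf s,\mathbf s')$ be the transition probability when Eq. (1) is evaluated exactly. We write $\mathrm{KL}$ for relative entropy, $I$ for mutual information and $S$ for the Shannon entropy of $P$, all with natural logarithms. Proofs are in the Supplemental Material.

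**Theorem 1.** *For every nonzero $\Psi$ and every $k\ge1$, the update satisfies detailed balance with respect to $P$. Moreover:*

*(a) For all $\mathbf s,\mathbf s'$,*
$$K(\mathbf s,\mathbf s')\ge4^{-n/k}P(\mathbf s'). \tag{3}$$

*(b) For every start $\mathbf s$, including starts of zero amplitude,*
$$\mathrm{KL}\big(K(\mathbf s,\cdot)\,\big\|\,P\big)\le 2n/k. \tag{4}$$

*(c) If $\mathbf s$ is distributed according to $P$, then*
$$I(\mathbf s;\mathbf s')\le\frac{S}{1+\kappa k},\qquad \kappa=\frac{\ln2}{1-\ln2}\approx2.26 . \tag{5}$$

No bound of these types holds for the row update or its Metropolis hybrid. On any lattice with at least two rows, both are frozen on the $D=2$ state $\alpha|0\cdots0\rangle+\alpha'|1\cdots1\rangle$. The row update also conserves the charge of every row in a charge-conserving PEPS, whereas Eq. (3) connects all allowed configurations. Following our update by any other $P$-preserving move keeps all three bounds.

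We first examine equilibration from a poor start, the test used in Ref. [5]. By Eq. (4), any set $\mathcal A$ of configurations with $P(\mathcal A)\le e^{-gN}$ obeys

$$
K(\mathbf s,\mathcal A)\le\frac{2}{gk}+\frac{\ln2}{gN}. \tag{6}
$$

A metastable region with excess free energy $g$ per site is therefore left with high probability in one update once $k\gg1/g$, whatever barrier surrounds it. Next, let $f$ be an extensive real observable, such as the local energy. Suppose its equilibrium fluctuations obey $\ln\langle e^{\lambda(f-\langle f\rangle)}\rangle\le\lambda^2\sigma^2N/2$ for all real $\lambda$. Then, from any start,

$$
\frac{|\mathbb E f(\mathbf s')-\langle f\rangle|}{N}\le\frac{2\sigma}{\sqrt k}. \tag{7}
$$

A fixed tolerance per site thus needs one update, with $k$ independent of $N$ when $\sigma$ is.

We next consider complete decorrelation. Equation (3) gives spectral gap at least $\delta=4^{-n/k}$. After $t$ updates the total variation distance from $P$ is at most $(1-\delta)^t$. Every observable has integrated autocorrelation time $1+2\sum_{t\ge1}\rho_t\le2/\delta-1$, where $\rho_t$ is its normalized autocorrelation. With $k=2n$, the distance is at most $2^{-t}$ and the autocorrelation time is at most $3$, at a critical point as anywhere else.

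**Corollary.** *Every PEPS of width $L$ can be sampled to total variation error $\varepsilon$ in $O\big(N^2D^{L+3}\ln(2/\varepsilon)\big)$ arithmetic operations. For $D=2$, no algorithm achieves error $1/2$ in time $b^{L}\mathrm{poly}(N)$ with $b<2$, unless the randomized strong exponential time hypothesis [17] fails.*

An exact double-layer boundary has $D^{2L}$ entries, so the exponent is halved. An approximate sampler with the same exponent could be assembled from the norm estimates of Ref. [12]. Here each update also preserves $P$ exactly, at every $k$.

The same argument applies to strips. With $k=2hL$, the transition probabilities are at least half those of the exact $h$-row heat bath, at a cost proportional to $D^h$ rather than $D^{2h}$. For $h=1$, this gives a row update without the compression of the effective MPS used in Ref. [5].

We now turn to a spin glass for which the samplers can be compared rigorously. On the $L\times L$ lattice, $L\ge2$, take the $D=2$ PEPS [18]

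$$
\Psi_\beta(\mathbf s)=e^{-\beta E(\mathbf s)/2},\qquad E(\mathbf s)=-\sum_{\langle ij\rangle}J_{ij}(-1)^{s_i+s_j}, \tag{8}
$$

with independent standard Gaussian couplings. This state has a frustrated Born distribution, although it is not the transverse-field ground state optimized in Ref. [5]. Let $\Delta$ be the mean of $(E-E_{\min})/N$ over the couplings and the run, from a uniformly random start.

**Proposition.** *There is a constant $c_0>0$, independent of $L$ and $\beta$, such that exact row sweeps, Metropolis sweeps and hybrid steps all leave $\Delta\ge c_0$ during the first $e^{3\beta}/20$ iterations. One whole-lattice update with $k=1$ gives $\Delta\le(2+\ln2)/\beta$. One pass with $k=1$ through strips of $h$ rows gives $\Delta\le(2+\ln2)/\beta+5/h$, using $O(N2^h)$ operations and no truncation.*

Fix $h$ large enough and then take $\beta$ large. One pass of cost $O(N)$ then reaches an energy that the samplers of Ref. [5] cannot reach in $e^{3\beta}/20$ sweeps.

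Finally, on large lattices the boundaries in Eq. (2) must be compressed. Let $\tilde v_j(x)$ be any approximations that depend only on $x$ and $U_{j+1},\dots,U_n$, as deterministic boundary-MPS contractions do. Let $\tilde\Psi\not\equiv0$ be a fixed approximation of the amplitude, such as the top-to-bottom contraction, with Born distribution $\tilde P$. Run both passes with $\tilde v$, using fair coins when both weights vanish. Then accept $\mathbf s'$ with probability $\min\{1,\omega(\mathbf s')/\omega(\mathbf s)\}$, where

$$
\omega(\mathbf s)=|\tilde\Psi(\mathbf s)|^2\prod_{j=1}^n\frac{2\Pr(\text{erase selects the sign of }U_j\mid\mathbf s_{<j})}{\Pr(\text{redraw selects }s_j\mid\mathbf s_{<j})}. \tag{9}
$$

Both weights come from quantities already computed in the two passes. Metropolis correction of tensor-network proposals is standard [19]. Without truncation, $\omega$ is constant and the test always accepts.

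**Theorem 2.** *At every $\chi$, the corrected update satisfies detailed balance exactly with respect to $\tilde P$. Let $r$ be its equilibrium rejection rate. The joint law of two consecutive equilibrium samples is within total variation distance $2r$ of that of a chain obeying Eqs. (3) and (4) for $\tilde P$.*

*Conclusion.*—The whole lattice can be redrawn without rejection and without a second layer. At $k=1$ the update has the cost scaling of a local sweep and already renews at least 69% of the entropy of any state. Increasing $k$ leads to independent sampling, with explicit bounds at every $k$.

These guarantees have limits. Theorem 1 assumes exact contraction. We do not bound the $\chi$ needed to approximate $R_j$, which may exceed that of an ordinary amplitude and may grow with $k$ and $L$. The Corollary shows that a polynomial cost for all PEPS cannot be expected. At fixed $k$ we prove no polynomial bound on the relaxation time of a critical state. We have also not tested the method in a variational optimization. Measuring the rejection rate $r$ as a function of $\chi$ and $k$ for the quantum spin glass is the natural next step.

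---

## Supplemental Material

### S1. Exactness of the two passes

Let $\gamma$ be the law of $n$ independent uniform matrices $\mathbf U=(U_1,\dots,U_n)$, with $U_j=e^{i\theta_j}W_j$. For a string $x$ of length $j-1$, define

$$
Z_j(x)=\|v_j(x0)\|^2+\|v_j(x1)\|^2,\qquad p_j(x)=\frac{\|v_j(x1)\|^2}{Z_j(x)},\qquad c_j(x)=\frac{2\,v_j(x1)\,W_j\,v_j(x0)^\dagger}{Z_j(x)} .
$$

Set $c_j=0$ if $Z_j=0$. The Cauchy–Schwarz inequality gives $|c_j|\le1$. By Eq. (1),

$$
\|v_{j-1}(x)\|^2=Z_j(x)\,\xi_j(x),\qquad \xi_j(x)=1+\operatorname{Re}\big(c_j(x)e^{i\theta_j}\big). \tag{S1}
$$

The average of $WMW^\dagger$ over the clock-and-shift matrices is $\operatorname{tr}M/k$ times the identity. Hence, with $U_{j+1},\dots,U_n$ fixed,

$$
\mathbb E_{W_j}|c_j(x)|^2=\frac{4p_j(1-p_j)}{k}\le\frac1k . \tag{S2}
$$

The inequality also holds when $Z_j=0$.

*Erase pass.* The output $U_j$ arises either by drawing $U_j$ and keeping its sign, or by drawing $-U_j$ and reversing it. Each choice has probability $\xi_j/2$. So $U_j$ has conditional density $\xi_j(\mathbf s_{<j})$ relative to the uniform law, and the law of $\mathbf U$ given $\mathbf s$ is

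$$
\mu_{\mathbf s}=X_{\mathbf s}\,\gamma,\qquad X_{\mathbf s}=\prod_{j=1}^n\xi_j(\mathbf s_{<j}). \tag{S3}
$$

The $\theta_j$ average of $\xi_j$ is $1$. Therefore $W_j$ remains uniform under $\mu_{\mathbf s}$, given $U_{j+1},\dots,U_n$.

*Redraw pass.* With the other variables fixed, $\xi_j(x)$ vanishes for at most one value of $\theta_j$. Thus all the $\xi_j(x)$ are positive almost surely, under $\gamma$ and under every $\mu_{\mathbf s}$. If $\Psi(\mathbf s)\ne0$, Eq. (S1) then gives $v_j(\mathbf s_{\le j})\neq0$ for all $j$, by downward induction. In particular $v_0\ne0$, so the redraw pass never meets two vanishing weights. Its output probability telescopes:

$$
q_{\mathbf U}(\mathbf s)=\prod_{j=1}^n\frac{\|v_j(\mathbf s_{\le j})\|^2}{Z_j(\mathbf s_{<j})}
=\prod_{j=1}^n\xi_j(\mathbf s_{<j})\frac{\|v_j(\mathbf s_{\le j})\|^2}{\|v_{j-1}(\mathbf s_{<j})\|^2}
=\frac{|\Psi(\mathbf s)|^2X_{\mathbf s}}{\|v_0\|^2}. \tag{S4}
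$$

The two ends of this equation also agree when $\Psi(\mathbf s)=0$, since both vanish. Put $Y=\sum_{\mathbf t}P(\mathbf t)X_{\mathbf t}$, so that $\mathbb E_\gamma Y=1$. Normalizing Eq. (S4) gives $q_{\mathbf U}(\mathbf s)=P(\mathbf s)X_{\mathbf s}/Y$. The two passes therefore draw the two conditionals of the joint law $P(\mathbf s)X_{\mathbf s}\gamma$, and

$$
K(\mathbf s,\mathbf s')=P(\mathbf s')\;\mathbb E_\gamma\!\left[\frac{X_{\mathbf s}X_{\mathbf s'}}{Y}\right]. \tag{S5}
$$

The expectation is symmetric in $\mathbf s$ and $\mathbf s'$, which proves detailed balance.

### S2. Estimates for one site

**Lemma.** *Let $\xi=1+\operatorname{Re}(ce^{i\theta})$ and $\xi'=1+\operatorname{Re}(c'e^{i\theta})$, with $|c|,|c'|\le1$ and $\theta$ uniform. Then*

$$
\mathbb E\,\xi\ln\xi\le(1-\ln2)|c|^2, \tag{S6}
$$
$$
-\mathbb E\,\xi\ln\xi'\le|c'|^2\ln2+|c||c'|, \tag{S7}
$$
$$
\mathbb E\sqrt{\xi\xi'}\ge2^{-(|c|^2+|c'|^2)/2}. \tag{S8}
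$$

*Proof.* Put $z=c/(1+\sqrt{1-|c|^2})$, and define $z'$ from $c'$ in the same way. Then $|z|\le|c|$ and

$$
\xi=\frac{|1+ze^{i\theta}|^2}{1+|z|^2},\qquad 1+|z|^2=\frac{2}{1+\sqrt{1-|c|^2}}\le2^{|c|^2}. \tag{S9}
$$

The last inequality holds because $\ln2-\ln(1+\sqrt{1-y})$ is convex on $[0,1]$, with endpoint values $0$ and $\ln2$.

The Fourier series of $\ln|1+z'e^{i\theta}|^2$ converges in $L^2$. It has no constant term, and its first harmonic is $2\operatorname{Re}(z'e^{i\theta})$. Hence

$$
\mathbb E\,\xi\ln\xi'=\operatorname{Re}(c\,\overline{z'})-\ln(1+|z'|^2). \tag{S10}
$$

With Eq. (S9), this gives Eq. (S7).

For Eq. (S6), use the expansion

$$
(1+y)\ln(1+y)=y+\sum_{m\ge2}\frac{(-y)^m}{m(m-1)},\qquad |y|\le1. \tag{S11}
$$

Averaging removes the odd powers. So $\mathbb E\,\xi\ln\xi$ is a series in $|c|^2$ with nonnegative coefficients and no constant term. It is at most $|c|^2$ times its value at $|c|=1$, and that value is $1-\ln2$ by Eq. (S10).

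Finally,

$$
\mathbb E\,\big|(1+ze^{i\theta})(1+z'e^{i\theta})\big|\ge\big|\mathbb E\,(1+ze^{i\theta})(1+z'e^{i\theta})\big|=1 .
$$

Combining this with Eq. (S9) gives Eq. (S8). ∎

We also need a bound on the binary entropy $H_2$. With $y=2p-1$, the difference $\ln2-H_2(p)$ is the even part of Eq. (S11). It is therefore at most $y^2\ln2$, which means

$$
4p(1-p)\le H_2(p)/\ln2 . \tag{S12}
$$

### S3. Mixing bounds

*Proof of Theorem 1(a).* Fix $U_{j+1},\dots,U_n$. Equations (S8) and (S2) and Jensen's inequality give

$$
\mathbb E_{U_j}\sqrt{\xi_j(\mathbf s_{<j})\,\xi_j(\mathbf s'_{<j})}\ge2^{-1/k}.
$$

The $j$th factor of $X_{\mathbf s}$ does not involve $U_1,\dots,U_{j-1}$. Integrating over $U_1$, then $U_2$, and so on, gives $\mathbb E_\gamma\sqrt{X_{\mathbf s}X_{\mathbf s'}}\ge2^{-n/k}$. By the Cauchy–Schwarz inequality,

$$
4^{-n/k}\le\Big(\mathbb E_\gamma\sqrt{X_{\mathbf s}X_{\mathbf s'}}\Big)^2\le\mathbb E_\gamma\!\left[\frac{X_{\mathbf s}X_{\mathbf s'}}Y\right]\mathbb E_\gamma Y .
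$$

Since $\mathbb E_\gamma Y=1$, Eq. (S5) yields Eq. (3). ∎

*Proof of Theorem 1(b).* The redraw pass maps $\mu_{\mathbf s}$ to $K(\mathbf s,\cdot)$. It maps $\mu=\sum_{\mathbf t}P(\mathbf t)\mu_{\mathbf t}$ to $P$. Data processing and convexity of relative entropy [20] give

$$
\mathrm{KL}(K(\mathbf s,\cdot)\|P)\le\mathrm{KL}(\mu_{\mathbf s}\|\mu)\le\sum_{\mathbf t}P(\mathbf t)\,\mathrm{KL}(\mu_{\mathbf s}\|\mu_{\mathbf t}).
$$

By Eq. (S3), $\mathrm{KL}(\mu_{\mathbf s}\|\mu_{\mathbf t})$ is a sum of $n$ terms $\mathbb E_{\mu_{\mathbf s}}\ln[\xi_j(\mathbf s_{<j})/\xi_j(\mathbf t_{<j})]$. In the $j$th term, condition on $U_{j+1},\dots,U_n$ and put $c=c_j(\mathbf s_{<j})$ and $c'=c_j(\mathbf t_{<j})$. The Lemma bounds the conditional expectation by

$$
\mathbb E_{W_j}\big[(1-\ln2)|c|^2+|c'|^2\ln2+|c||c'|\big]\le\frac2k ,
$$

where we used Eq. (S2) and the Cauchy–Schwarz inequality. Summing over $j$ gives Eq. (4). ∎

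*Proof of Theorem 1(c).* Work under the joint law $P(\mathbf s)X_{\mathbf s}\gamma$. The quantity $\sum_{\mathbf s}P(\mathbf s)\mathrm{KL}(\mu_{\mathbf s}\|\gamma)$ exceeds $I(\mathbf s;\mathbf U)$ by $\mathrm{KL}(\mu\|\gamma)\ge0$. Equations (S6), (S2) and (S12) therefore give

$$
I(\mathbf s;\mathbf U)\le\frac{1-\ln2}{k}\sum_j\mathbb E\big[4p_j(1-p_j)\big]\le\frac1{\kappa k}\sum_j\mathbb E\,H_2(p_j).
$$

By Sec. S1, $p_j(\mathbf s_{<j})$ is the conditional probability of $s_j=1$ given $\mathbf s_{<j}$ and $\mathbf U$. The last sum is thus the conditional entropy of $\mathbf s$ given $\mathbf U$, which equals $S-I(\mathbf s;\mathbf U)$. Rearranging gives $I(\mathbf s;\mathbf U)\le S/(1+\kappa k)$. Since $\mathbf s'$ is generated from $\mathbf U$ alone, $I(\mathbf s;\mathbf s')\le I(\mathbf s;\mathbf U)$. ∎

*Consequences.* Equation (3) lets us write $K=\delta\,\Pi+(1-\delta)K'$. Here $\Pi$ draws an independent sample from $P$, and $K'$ is a stochastic matrix reversible for $P$. This gives the total variation bound. It also shows that $K$ has norm at most $1-\delta$ on mean-zero functions, which gives the gap and autocorrelation bounds.

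For any distribution $\nu$, data processing gives $\mathrm{KL}(\nu\|P)\ge\nu(\mathcal A)\ln[1/P(\mathcal A)]-\ln2$. This proves Eq. (6). The variational formula for relative entropy [20] states that

$$
\lambda\big(\mathbb E_\nu f-\langle f\rangle\big)\le\mathrm{KL}(\nu\|P)+\ln\langle e^{\lambda(f-\langle f\rangle)}\rangle .
$$

Taking $\nu=K(\mathbf s,\cdot)$ and $\lambda=\pm2/(\sigma\sqrt k)$ proves Eq. (7).

### S4. Truncated contractions

*Proof of Theorem 2.* Define $\tilde c_j$, $\tilde\xi_j$ and $\tilde X_{\mathbf s}$ from $\tilde v_j$ by the formulas of Sec. S1, with $\tilde\xi_j=1+\operatorname{Re}(\tilde c_je^{i\theta_j})$. Equations (S2) and (S3) remain valid, because they do not use the recursion (1). The erase pass therefore draws $\mathbf U$ exactly from its conditional under the joint law $\tilde P(\mathbf s)\tilde X_{\mathbf s}\gamma$.

Fix $\mathbf U$. Let $\pi(\mathbf s)\propto\tilde P(\mathbf s)\tilde X_{\mathbf s}$ be the other conditional, and let $\tilde q$ be the law of the redraw pass. Equation (9) says that $\omega\propto\pi/\tilde q$. The probability flow from $\mathbf s$ to $\mathbf s'\neq\mathbf s$ is thus

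$$
\min\{\pi(\mathbf s)\tilde q(\mathbf s'),\ \pi(\mathbf s')\tilde q(\mathbf s)\}.
$$

This is symmetric, and averaging over $\mathbf U$ proves detailed balance. It also covers $\tilde q(\mathbf s)=0$, where $\omega(\mathbf s)=\infty$ and the move is rejected.

Now consider the ideal chain that draws $\mathbf s'$ from $\pi$. It obeys Eqs. (3) and (4) for $\tilde P$, because their proofs use only Eqs. (S2), (S3) and (S5) and the Lemma. At fixed $\mathbf U$, the equilibrium rejection probability is

$$
r_{\mathbf U}=\|\pi\otimes\tilde q-\tilde q\otimes\pi\|_{\rm TV}\ge\|\pi-\tilde q\|_{\rm TV},
$$

where the inequality follows by taking a marginal. The law of $(\mathbf s,\mathbf s')$ is within $r_{\mathbf U}$ of $\pi\otimes\tilde q$, since the proposal is kept unless it is rejected. In turn, $\pi\otimes\tilde q$ is within $r_{\mathbf U}$ of $\pi\otimes\pi$. Averaging over $\mathbf U$ gives the distance $2r$. ∎

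### S5. Computational cost

Along the snake, each cut crosses at most $L+1$ bonds. A site tensor maps at most two cut legs to at most two new ones, so applying it to a boundary vector costs $O(D^{L+3})$. The boundary $R_j$ consists of $k$ such vectors. Multiplication by $U_j$ only permutes them and attaches phases. Each site therefore costs $O(kD^{L+3})$, including the weights.

For a strip between two boundary MPS, order the sites column by column. A cut then has dimension at most $\chi^2D^{h+1}$. For each of the $k$ vectors, a column requires two MPS tensors at cost $O(\chi^3D^{h+1})$ and $h$ PEPS tensors at cost $O(\chi^2D^{h+3})$ each.

For the compressed whole-lattice update, keep one MPS for the rows above the active row and one for the rows below it. The lower MPS carries the memory index at the end where the snake enters it. The active row is a strip with $h=1$. A finished row is absorbed by a fixed number of variational compression sweeps, whose environments carry at most one memory index. Each step therefore costs at most $k$ times the usual $O(\chi^3D^2+\chi^2D^4)$.

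*Proof of the Corollary.* For the upper bound, take $k=2N$ and perform $\lceil\log_2(1/\varepsilon)\rceil$ updates from any start.

For the lower bound, the hypothesis implies that no randomized algorithm decides satisfiability of CNF formulas with $L$ variables and $m$ clauses in time $b^L\mathrm{poly}(L,m)$ for any $b<2$. Given such a formula, build a PEPS with $m+1$ rows. The first row copies its physical spins to the vertical bonds. Each later row has its physical spins fixed to $0$, passes the vertical bits on, and checks one clause. Its horizontal bit records whether the clause has been satisfied so far, and must equal $1$ at the end of the row.

This PEPS has $D=2$, and its amplitude is the indicator of the satisfying assignments. Run the supposed sampler for its stated time and check the output. If the formula is satisfiable, this finds a solution with probability at least $1/2$, contradicting the hypothesis. ∎

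### S6. The spin glass

*Proof of the Proposition.* We first treat row and Metropolis updates. Choose $\lfloor L/2\rfloor^2\ge N/9$ disjoint $2\times2$ plaquettes. Call a plaquette *stiff* if

- both vertical couplings are at least $4$,
- both horizontal couplings lie in $[1,2]$, and
- every outgoing coupling has $|J|\le1/4$.

Each plaquette is stiff with probability at least some constant $p_*>0$. Call a stiff plaquette *trapped* if each column is aligned and the two columns are opposite. A random start has this pattern with probability $1/8$.

Whatever the outside spins are, flipping one spin of a trapped plaquette raises $E$ by at least $8-4-1=3$. Flipping both spins of one of its rows raises $E$ by at least $16-2=14$. Condition a row update on the new values of the other spins in that row. The plaquette then changes with probability at most $3e^{-3\beta}$. A Metropolis step changes it with probability at most $e^{-3\beta}$. One hybrid iteration contains two such row updates and four such Metropolis steps, so it releases the trap with probability at most $10e^{-3\beta}$. The trap survives $e^{3\beta}/20$ iterations with probability at least $1/2$.

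Flipping one column of a trapped plaquette lowers $E$ by at least $4-2=2$, again for any outside spins. Doing this in each trapped plaquette in turn shows that $E-E_{\min}$ is at least twice their number. Hence $\Delta\ge p_*/72=:c_0$.

We next treat the new update. For any distribution $\nu$ on $n$ spins and any $P\propto e^{-\beta E}$, the entropy of $\nu$ is at most $n\ln2$ and the partition function is at least $e^{-\beta E_{\min}}$. Therefore

$$
\mathrm{KL}(\nu\|P)\ge\beta(\mathbb E_\nu E-E_{\min})-n\ln2 .
$$

By Eq. (4), one update with $k=1$ leaves the mean energy of the block within $(2+\ln2)n/\beta$ of its minimum for the current outside spins. Taking the whole lattice as the block proves the second claim.

For the last claim, partition the lattice into strips of $h$ rows, the last possibly thinner, and update each once. Let $B$ be the sum of $|J|$ over the at most $N/h$ bonds between strips. After its update, a strip's mean internal energy exceeds its minimum by at most $(2+\ln2)n/\beta$ plus twice the sum of $|J|$ along its boundary. Later updates do not change this internal energy. Summed over strips, the boundary terms give $4B$. The bonds between strips contribute at most a further $2B$ to $E-E_{\min}$. Since $6\,\mathbb E|J|<5$, the stated bound follows.

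The sliced tensors of Eq. (8) are products over their four legs, so the strip boundaries are exact with $\chi=1$. Section S5 then gives the cost $O(N2^h)$. ∎

### S7. Pseudocode

```
procedure WholeLatticeUpdate(A, s, k)
    l[0] <- 1
    for j = 1..n:                          # reusable from the last update
        l[j] <- l[j-1] A[j,s_j]

    R[n] <- e_0                            # erase
    for j = n..1:
        B0 <- A[j,0] R[j];   B1 <- A[j,1] R[j]
        u0 <- l[j-1] B0;     u1 <- l[j-1] B1
        draw a uniform U
        choose the sign +/- with weight |u0 +/- u1 U|^2   (fair if both vanish)
        R[j-1] <- B0 +/- B1 U

    for j = 1..n:                          # redraw
        choose a in {0,1} with weight |l[j-1] A[j,a] R[j]|^2
        s'_j <- a;   l[j] <- l[j-1] A[j,a]

    if the boundaries were compressed:
        return s' with probability min(1, omega(s')/omega(s)), otherwise s
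    return s'
```
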